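\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Subsequential averages of power bounded operators]{A short proof of the subsequential ergodic theorem for power bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eisner and M\"uller proved that the ergodic averages of a power bounded Hilbert space operator with no unimodular eigenvalues tend strongly to zero along a large class of sequences of subpolynomial growth. We give a short self-contained proof, based on a finite van der Corput inequality for such operators. The proof allows arbitrary bounded weights and arbitrary index sets of positive lower density. The same inequality shows that, among positive subpolynomial Hardy functions, the theorem holds exactly for those which grow faster than the logarithm.
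\end{abstract}

\maketitle

\section{Introduction}

The mean ergodic theorem says that if $T$ is a power bounded operator on a reflexive Banach space, then for every vector $x$ the averages $N^{-1}\sum_{n=0}^{N-1}T^nx$ converge in norm to a fixed vector of $T$, see, e.g., \cite[Chapter 8]{EFHN}. It is natural to ask what happens when the exponent $n$ is replaced by a sequence $a_n$.

For Hilbert space contractions, unitary dilations and the spectral theorem reduce this to a question on exponential sums, see \cite{BE}, \cite{BLRT}. A power bounded operator need not be similar to a contraction \cite{Fo}, so it requires a different argument. Ter Elst and M\"uller \cite{tEM} found one for polynomial sequences. Eisner and M\"uller \cite[Thm.~3.5]{EM} then proved the following, where $[\cdot]$ is the integer part and $\TT$ is the unit circle.

\begin{theorem}[Eisner, M\"uller]\label{thm:EM}
Suppose that $T$ is a power bounded operator on a complex Hilbert space and $\sigma_p(T)\cap\TT=\emptyset$. Then
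$$
(SOT)-\lim_{N\to\infty}\frac{1}{\card(A\cap[1,N])}\sum_{n\in A\cap[1,N]}T^{[f(n)]+h_n}=0
$$
for all $m\in\NN$, all $f\in P_m$, all bounded sequences $(h_n)\subset\ZZ$ and all regular sets $A\subset\NN$.
\end{theorem}

The classes $P_m$ are recalled in Definition \ref{def:Pm}. A set is \emph{regular} if it has positive density and every finite $0$-$1$-word occurs in its characteristic function with a limiting frequency. Here and below, finitely many negative or undefined exponents are replaced by $0$.

We prove the stronger assertion that
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\ \sup_{\|y\|\le1}\ \frac1N\sum_{n=1}^N|\langle T^{a_n}x,y\rangle|=0
\end{equation}
for every $x$ and every integer sequence $a_n=f(n)+O(1)$, see Theorem \ref{thm:main}. The point is that \eqref{eq:main} is much easier to prove by induction than Theorem \ref{thm:EM}.

To our knowledge, the only earlier proof of Theorem \ref{thm:EM} is the one in \cite{EM}. It obtains \eqref{eq:main} for $m=1$, but carries only norm convergence through the induction on $m$. Norm convergence does not pass to subsums. Consequently, the set $A$ has to be enumerated and split according to its gaps, and the van der Corput type theorem \cite[Thm.~3.1]{EM} needs a careful count of boundary terms. The sums in \eqref{eq:main} have non-negative terms and can be enlarged freely, so the set $A$ and the boundary terms both disappear. Moreover, the supremum over $y$ makes up for the fact that $T$ is not an isometry, because
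$$
\langle T^{s+d}x,T^sx\rangle=\langle T^dx,T^{*s}T^sx\rangle
$$
and the vectors $T^{*s}T^sx$ are bounded. The induction step then follows in a few lines from the classical van der Corput inequality, see Theorem \ref{thm:vdC}.

Several ideas come from earlier work. The induction by differences and the averaging over translates of the exponents are taken from \cite{EM}, which builds on \cite{tEM}. For $a_n=n$, property \eqref{eq:main} is due to Jones and Lin \cite{JL1}, \cite{JL2}. Kunszenti-Kov\'acs \cite{K} used a van der Corput lemma with absolute values from \cite{NSZ} to obtain \eqref{eq:main} with fixed $y$ for contractions and integer polynomials.

The proof occupies Sections \ref{sec:functions} and \ref{sec:operators}. It assumes only the mean ergodic theorem and basic facts on compact operators. It also gives the weighted theorem \cite[Thm.~3.10]{EM} for all bounded weights, see Corollary \ref{cor:weights}. Section \ref{sec:hardy} is not needed for Theorem \ref{thm:EM}. There we apply the same tools to Hardy functions and answer a question from \cite{EM} about $t^k\ln t$.

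\medskip

Throughout, $T$ is a power bounded operator on a complex Hilbert space $H$, $M:=\sup_{n\ge0}\|T^n\|$, and $x\in H$ is a unit vector. For a sequence $a=(a_n)$ in $\NN_0:=\NN\cup\{0\}$, for $N\in\NN$ and for real $L\ge0$ put
$$
W_N(a):=\sup_{\|y\|\le1}\frac1N\sum_{n=N+1}^{2N}|\langle T^{a_n}x,y\rangle|,
\qquad
\Omega(L):=\sup_{\|y\|\le1}\sum_{0\le i\le L}|\langle T^ix,y\rangle|.
$$
We write $\Delta_ja:=(a_{n+j}-a_n)_n$ and $\Delta_jf(t):=f(t+j)-f(t)$.

\section{Functions of class $P_m$ and slowly growing exponents}\label{sec:functions}

The following is \cite[Def.~2.1]{EM}, with the constants made explicit.

\begin{definition}\label{def:Pm}
A real function $f$ belongs to $P_m$ if there are $t_0,c>0$ such that $f\in C^m[t_0,\infty)$, the functions $f,f',\dots,f^{(m)}$ are positive on $[t_0,\infty)$, and
\begin{equation}\label{eq:Pm}
f^{(m-1)}(t)\le c\,tf^{(m)}(t),\qquad f^{(m)}(s)\le cf^{(m)}(t)\qquad(t_0\le t\le s).
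\end{equation}
\end{definition}

For instance, $t^\alpha\in P_m$ if $m-1<\alpha\le m$. We need three of the properties of these classes found in \cite[Section 2]{EM}, and we prove them directly.

\begin{lemma}\label{lem:Pm}
Every $f\in P_m$ has the following properties:
\begin{itemize}
\item[(i)] $f^{(m-1)}(t)\to\infty$ as $t\to\infty$;
\item[(ii)] $\limsup_{t\to\infty}f(2t)/f(t)<\infty$;
\item[(iii)] if $m\ge2$, then $\Delta_jf\in P_{m-1}$ for all $j\in\NN$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Integrate the inequality $f^{(m)}(t)\ge f^{(m-1)}(t_0)/(ct)$.

(ii) Since $f^{(m)}(2t)\le cf^{(m)}(t)$, the function $f(2t)-2^mcf(t)$ has non-positive $m$-th derivative. So it is bounded above by a polynomial of degree at most $m-1$, and $t^{m-1}=o(f(t))$ by (i).

(iii) For $0\le i\le m-1$ we have
\begin{equation}\label{eq:diff}
(\Delta_jf)^{(i)}(t)=\int_0^jf^{(i+1)}(t+u)\,du>0.
\end{equation}
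Replace $t,s$ in \eqref{eq:Pm} by $t+u,s+u$ and integrate over $0\le u\le j$. As $t+u\le2t$ for $t\ge j$, we get $\Delta_jf\in P_{m-1}$ with the constant $2c$.
\end{proof}

The assumption on eigenvalues enters only through the next result, which is the Hilbert space case of the theorem of Jones and Lin. It is quoted in \cite{EM}; we include a proof for completeness. The proof combines the classical tensor square argument for weak mixing, cf.~\cite{KvN}, with an invariant quadratic form as in \cite{SzN}.

\begin{proposition}\label{prop:JL}
If $\sigma_p(T)\cap\TT=\emptyset$, then $\Omega(L)=o(L)$ as $L\to\infty$.
\end{proposition}

\begin{proof}
The maps $X\mapsto TXT^*$ and $X\mapsto T^*XT$ are power bounded on the Hilbert space of Hilbert--Schmidt operators on $H$. Let $P:=\langle\cdot,x\rangle x$. By the mean ergodic theorem, the limits
$$
S:=\lim_{L\to\infty}\frac1L\sum_{i=0}^{L-1}T^iPT^{*i},\qquad
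Q:=\lim_{L\to\infty}\frac1L\sum_{i=0}^{L-1}T^{*i}ST^i
$$
exist in the Hilbert--Schmidt norm, and $TST^*=S\ge0$, $T^*QT=Q\ge0$. Since $\langle T^iPT^{*i}y,y\rangle=|\langle T^ix,y\rangle|^2$, the Cauchy--Schwarz inequality reduces the assertion to $S=0$.

Suppose that $S\ne0$. From $T^iST^{*i}=S$ we get $\tr(SQ)=\tr(S^2)>0$. Hence the positive compact operator $S^{1/2}QS^{1/2}$ is non-zero and has an eigenvalue $\mu>0$, which is then also an eigenvalue of $SQ$. The compact operator $SQ$ commutes with $T$, because $TSQ=TST^*QT=SQT$. So the finite-dimensional space $\ker(SQ-\mu)$ contains a vector $v\ne0$ with $Tv=\zeta v$ for some $\zeta\in\CC$. As $Qv\neq0$, we have
$$
0<\langle Qv,v\rangle=\langle QTv,Tv\rangle=|\zeta|^2\langle Qv,v\rangle.
$$
Thus $\zeta\in\sigma_p(T)\cap\TT$, a contradiction.
\end{proof}

Slowly growing exponents are reduced to consecutive ones by counting repetitions.

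\begin{lemma}\label{lem:count}
Let $g\in C^1[N,2N]$ with $g'\ge\lambda>0$, and let $a_n\in\NN_0$ satisfy $|a_n-g(n)|\le h$ for $N<n\le2N$. Then
$$
W_N(a)\le M(\lambda+2h)\,\frac{\Omega\bigl(g(2N)-g(N)+2h\bigr)}{\lambda N}.
$$
\end{lemma}

\begin{proof}
If $a_n=a_{n'}$, then $\lambda|n-n'|\le2h$. So each value occurs at most $1+2h/\lambda$ times among $a_{N+1},\dots,a_{2N}$. If $p$ is the least value, then every value has the form $p+i$ with $0\le i\le g(2N)-g(N)+2h$. It remains to note that $\langle T^{p+i}x,y\rangle=\langle T^ix,T^{*p}y\rangle$ and $\|T^{*p}\|\le M$.
\end{proof}

\section{Averages of power bounded operators}\label{sec:operators}

We first recall the classical van der Corput inequality with its proof. Let $1\le k\le N$ and let $u_n\in H$ $(n\in\ZZ)$ vanish unless $N<n\le 2N$. The vectors $v_n:=u_n+\dots+u_{n+k-1}$ add up to $k\sum_nu_n$, and at most $2N$ of them are non-zero. Applying the Cauchy--Schwarz inequality and expanding $\|v_n\|^2$, we get
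\begin{equation}\label{eq:vdC}
\Bigl\|\frac1N\sum_nu_n\Bigr\|^2\le\frac{2}{k^2N}\sum_n\|v_n\|^2
\le\frac4k\sum_{j=0}^{k-1}\frac1N\sum_n|\langle u_{n+j},u_n\rangle|.
\end{equation}

\begin{theorem}[Van der Corput inequality for power bounded operators]\label{thm:vdC}
Let $1\le k\le N$ and let $0<a_N\le a_{N+1}\le\cdots$ be integers. Then
$$
W_N(a)^2\le4M^4\,\frac{a_{2N}}{a_N}\cdot\frac1k\sum_{j=0}^{k-1}W_N(\Delta_ja).
$$
\end{theorem}

\begin{proof}
Put $y_s:=T^{*s}T^sx$, so that $\|y_s\|\le M^2$. Let $\|y\|\le1$ and choose $c_n\in\TT$ with $c_n\langle T^{a_n}x,y\rangle\ge0$. For an integer $r$ with $0\le r<a_N$, let $u_n:=c_nT^{a_n-r}x$ $(N<n\le2N)$. Then
$$
E:=\frac1N\sum_{n=N+1}^{2N}|\langle T^{a_n}x,y\rangle|=\Bigl\langle\frac1N\sum_nu_n,\,T^{*r}y\Bigr\rangle,
$$
and so \eqref{eq:vdC} gives
$$
E^2\le\frac{4M^2}{k}\sum_{j=0}^{k-1}\frac1N\sum_{n=N+1}^{2N}|\langle T^{a_{n+j}-a_n}x,\,y_{a_n-r}\rangle|.
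$$
Now sum over $r$. For each $n$ the indices $a_n-r$ are distinct and lie in $[1,a_{2N}]$. Hence
\begin{align*}
a_NE^2&\le\frac{4M^2}{k}\sum_{j=0}^{k-1}\sum_{s=1}^{a_{2N}}\frac1N\sum_{n=N+1}^{2N}|\langle T^{a_{n+j}-a_n}x,y_s\rangle|\\
&\le\frac{4M^4a_{2N}}{k}\sum_{j=0}^{k-1}W_N(\Delta_ja).\qedhere
\end{align*}
\end{proof}

\begin{theorem}[Uniform subsequential ergodic theorem]\label{thm:main}
Let $\sigma_p(T)\cap\TT=\emptyset$, let $f\in P_m$, and let $(a_n)\subset\NN_0$ satisfy $a_n=f(n)+O(1)$. Then \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Denote by $D_N\le M$ the supremum in \eqref{eq:main}. With $N':=[N/2]$ we have
$$
D_N\le\tfrac12\bigl(D_{N'}+W_{N'}(a)\bigr)+M/N\qquad(N\ge2),
$$
and therefore
\begin{equation}\label{eq:blocks}
\limsup_{N\to\infty}D_N\le\limsup_{N\to\infty}W_N(a).
\end{equation}
We show by induction on $m$ that $W_N(a)\to0$. Let $|a_n-f(n)|\le h$ for all large $n$, and let $N$ be large.

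Let $m=1$ and put $\lambda:=f(2N)/(2c^2N)$. By \eqref{eq:Pm},
$$
\lambda\le f'(2N)/c\le f'(t)\qquad(t_0\le t\le2N).
$$
In particular $\lambda\le f'(t_0)$, and Lemma \ref{lem:count} gives
$$
W_N(a)\le2c^2M\bigl(f'(t_0)+2h\bigr)\frac{\Omega(f(2N)+2h)}{f(2N)}.
$$
This tends to $0$ by Lemma \ref{lem:Pm}(i) and Proposition \ref{prop:JL}.

Let $m\ge2$. By Lemma \ref{lem:Pm}(i) we have $f'(t)\to\infty$, so $(a_n)$ is eventually positive and increasing. By Lemma \ref{lem:Pm}(ii) the ratios $a_{2N}/a_N$ are bounded. Thus Theorem \ref{thm:vdC} yields a constant $C$ such that for all large $N$
\begin{equation}\label{eq:step}
W_N(a)^2\le\frac Ck\sum_{j=0}^{k-1}W_N(\Delta_ja)\qquad(1\le k\le N).
\end{equation}
For $j\ge1$ we have $a_{n+j}-a_n=\Delta_jf(n)+O(1)$, so $W_N(\Delta_ja)\to0$ by Lemma \ref{lem:Pm}(iii) and the induction hypothesis. Since $W_N(\Delta_0a)=1$, it follows that $\limsup_NW_N(a)^2\le C/k$ for every $k\in\NN$.
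\end{proof}

\begin{corollary}[Arbitrary bounded weights]\label{cor:weights}
Under the assumptions of Theorem \ref{thm:main}, every bounded sequence $(c_n)\subset\CC$ satisfies
$$
(SOT)-\lim_{N\to\infty}\frac1N\sum_{n=1}^Nc_nT^{a_n}=0.
$$
In particular, Theorem \ref{thm:EM} holds, even for all sets $A$ of positive lower density.
\end{corollary}

\begin{proof}
We have $\|N^{-1}\sum_{n=1}^Nc_nT^{a_n}x\|\le D_N\sup_n|c_n|\to0$ for every unit vector $x$. For the last assertion take $a_n=[f(n)]+h_n$ and $c_n=1_A(n)$, and note that $N/\card(A\cap[1,N])$ is bounded for large $N$.
\end{proof}

\section{Application: Hardy functions}\label{sec:hardy}

A \emph{Hardy function} is an element of a Hardy field, that is, of a field of germs at $+\infty$ of real functions which is closed under differentiation. It is \emph{subpolynomial} if it is $O(t^m)$ for some $m$. We use two standard facts, see \cite{B}. Every Hardy field extends to one containing the real constants, $t$ and $\ln t$. Every Hardy function has eventually constant sign and a limit in $[-\infty,\infty]$. So the limits of Hardy functions taken below exist, and L'Hospital's rule applies to them.

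In Theorem \ref{thm:vdC} the number $k$ may grow with $N$, as it does in van der Corput's estimates of exponential sums. This lets us go beyond the classes $P_m$.

\begin{theorem}\label{thm:hardy}
For a positive subpolynomial Hardy function $f$ the following are equivalent:
\begin{itemize}
\item[(i)] $f(t)/\ln t\to\infty$;
\item[(ii)] \eqref{eq:main} holds for every power bounded Hilbert space operator $T$ with $\sigma_p(T)\cap\TT=\emptyset$, every $x$, and every $(a_n)\subset\NN_0$ with $a_n=f(n)+O(1)$;
\item[(iii)] $N^{-1}\sum_{n=1}^NT^{[f(n)]}\to0$ strongly for every such $T$.
\end{itemize}
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i) If (i) fails, then $tf'(t)$ is bounded. So for some $K$ and all large $N$, the sequence $[f(n)]$ takes at most $K$ values for $N<n\le2N$. Let $T$ be the shift on $\ell^2(\ZZ)$ and $x=e_0$. Then some coordinate of $(2N)^{-1}\sum_{n=1}^{2N}T^{[f(n)]}x$ is at least $1/(2K)$, so (iii) fails.

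(i)$\Rightarrow$(ii) Let $m\in\NN$ be minimal with $f(t)=O(t^m)$. By L'Hospital's rule, $f^{(m-1)}\to\infty$ and $w:=f^{(m)}$ is bounded. Thus $w$ is eventually positive and not integrable at infinity. These properties force $t^2w(t)\to\infty$ and $\lim tw'(t)/w(t)\in[-1,0]$. In particular $|w'(t)/w(t)|\le2/t$ for large $t$. Altogether,
\begin{equation}\label{eq:R}
\begin{gathered}
f^{(m-1)}(t)\to\infty,\qquad f^{(m)}(t)=O(1),\qquad t^2f^{(m)}(t)\to\infty,\\
f^{(m)}(s)\le9f^{(m)}(t)\quad\text{for all large $s,t$ with }1/3\le s/t\le3.
\end{gathered}
\end{equation}
Let $|a_n-f(n)|\le h$ for large $n$. By \eqref{eq:blocks} it suffices to show that $W_N(a)\to0$.

If $m=1$, then $tf'(t)\to\infty$ by (i). So $\lambda:=\min_{[N,2N]}f'$ is bounded in $N$, $\lambda N\to\infty$, and $f(2N)-f(N)\le9\lambda N$. Lemma \ref{lem:count} and Proposition \ref{prop:JL} give the assertion.

For $m\ge2$ we prove it for all $C^m$ functions satisfying \eqref{eq:R}, whether Hardy or not. For such functions $f'\to\infty$ and the proof of Lemma \ref{lem:Pm}(ii) applies, so \eqref{eq:step} holds. By \eqref{eq:diff}, each $\Delta_jf$ with $j\ge1$ satisfies \eqref{eq:R} with $m-1$ in place of $m$. Hence the induction step of Theorem \ref{thm:main} reduces the problem to $m=2$.

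Let $m=2$ and let $f''(t)\le\Lambda$ for large $t$. Fix $\delta\in(0,1)$, and for large $N$ put
$$
\lambda:=\min_{[N,3N]}f'',\qquad k:=\min\bigl\{N,\lceil1/(\delta\lambda)\rceil\bigr\}.
$$
Then
$$
\frac1k\le\frac1N+\delta\Lambda,\qquad k\lambda\le\frac1\delta+\Lambda,\qquad
k\lambda N\ge\min\{\lambda N^2,N/\delta\}\to\infty.
$$
For $\delta k\le j<k$ we have $j\lambda\le(\Delta_jf)'\le9j\lambda$ on $[N,2N]$, and Lemma \ref{lem:count} gives
$$
W_N(\Delta_ja)\le M(k\lambda+4h)\,\frac{\Omega(9j\lambda N+4h)}{j\lambda N}.
$$
By Proposition \ref{prop:JL} this tends to $0$ uniformly in these $j$. There are at most $\delta k+1$ other terms in the sum in \eqref{eq:step}, each at most $M$. Hence $\limsup_NW_N(a)^2\le CM(1+\Lambda)\delta$, and we let $\delta\to0$.
\end{proof}

\begin{example}
Eisner and M\"uller \cite[Example 4.4]{EM} ask whether Theorem \ref{thm:EM} extends to $f(t)=t^k\ln t$, $k\in\NN_0$. By Theorem \ref{thm:hardy} and the proof of Corollary \ref{cor:weights}, it does for every $k\ge1$, and it does not for $k=0$.
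\end{example}

\end{document}
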